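\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.05in]{geometry}

\newtheorem{tm}{Theorem}[section]
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{co}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[tm]{Definition}

\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\cm}{\mathcal M}
\newcommand{\bH}{\mathbf H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\proj}{\mathbb P}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ii}{\mathrm i}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\no}[1]{{:}\,#1\,{:}}

\begin{document}
\title{Triple Hodge integrals, Coulomb gas residues, and Faber's intersection numbers}
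\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Faber's intersection number formula evaluates monomials in $\psi$-classes against $\la_g\la_{g-1}$. We evaluate them against an arbitrary product $\la_i\la_j\la_k$, in every genus and for any number of points. The generating series of these triple Hodge integrals, with no Calabi--Yau condition on the three weights, is expressed as an explicit residue, and also as an explicit integral of Selberg type. The proof uses localization and degeneration to obtain a join-cut equation, and then solves that equation with vertex operators. We deduce a rationality theorem and a tree formula for the $\la_g\la_{g-k}$ integrals for all $k$. We also extend Faber's product formula to all the Faber symbols of Goulden, Jackson and Vakil.
\end{abstract}

\maketitle

\part{INTRODUCTION AND SUMMARY OF RESULTS}

The results are stated in this part. Part~\ref{partB} reduces the geometry to a differential equation, and Part~\ref{partC} solves it. A reader who accepts Theorems~\ref{loc} and~\ref{deg} needs no Gromov--Witten theory for the rest.

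\section{Summary of results}

Faber \cite{F1} conjectured that, for $g\ge2$ and positive integers $d_i$ with sum $g-2+n$,
\begin{equation}\label{faber}
\int_{\Mb_{g,n}}\la_g\la_{g-1}\,\psi_1^{d_1}\cdots\psi_n^{d_n}
=C_g\,\frac{(2g-3+n)!}{\prod_i(2d_i-1)!!},\qquad C_g:=\frac{|B_{2g}|}{2^{2g-1}(2g)!}.
\end{equation}
Goulden, Jackson and Vakil \cite[Thm.~2.5]{GJV} gave a direct proof of the conjecture for $n\le3$, and it is known for all $n$. We enlarge the class of integrals that can be evaluated in closed form. The results hold for every number of points.

\begin{itemize}
\item[\textbf{(I)}] A closed formula for the generating series of all integrals
$\int_{\Mb_{g,n}}\la_i\la_j\la_k\,\psi_1^{d_1}\cdots\psi_n^{d_n}$ (Theorem~\ref{main}). This is the main result. It implies that at suitable integer weights the series is a rational function of $e^{\tau/2}$ times a power of the genus parameter $\tau$ (Corollary~\ref{rational}).
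\item[\textbf{(II)}] As a special case, a sum over trees for the integrals with $\la_g\la_{g-k}\la_j$ (Corollary~\ref{trees}). The left side of \eqref{faber} is the case $k=1$, $j=0$.
\item[\textbf{(III)}] A product formula for the left side of \eqref{faber} with arbitrary further $\la$-classes inserted (Theorem~\ref{symbols}). With one further class these numbers are the Faber symbols of \cite{GJV}.
\end{itemize}

Result (III) is much more elementary than (I), and takes \eqref{faber} as an input. We do not offer another proof of \eqref{faber} itself.

\subsection{Motivation}
The argument of \cite{GJV} compares localization and degeneration for covers of $\proj^1$ by curves with rational tails. The relation so obtained must then be inverted, and the inversion there depends on explicit double Hurwitz series, one for each number of points. The same comparison can be made on the whole of $\Mb_{g,n}$, where it gives a deformation of the join-cut equation. We invert it with one operator for each marked point. Once these operators are known, the number of points causes no further difficulty.

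\subsection{Background}
Formula \eqref{faber} follows from work of Getzler and Pandharipande \cite{GP} and Givental \cite{Gi}. Direct proofs for all $n$ were given by Liu and Xu \cite{LX} and by Buryak and Shadrin \cite{BS}. A recent proof, with a list of the others, is in \cite{BSS}. The one-point integrals with $\la_g\la_{g-1}\la_j$ were found by Faber and Pandharipande \cite[Thm.~3]{FP1}.

Write $\La(a)=\sum_i(-1)^i\la_ia^{g-i}$. Closed formulas for integrals of $\La(a)\La(b)\La(c)$ with arbitrary $\psi$-classes are known on special loci of weights. For $a+b=0$ there are the ELSV formula and its operator form \cite{ELSV,OP1}. Under the Calabi--Yau condition $a+b+c=0$ there is the Mari\~no--Vafa formula \cite{LLZ,OP2}. Both contain the $\la_g$-theorem \cite{FP2}. For general weights the integrals can be computed recursively, by Faber's algorithm \cite{F2} or from the differential equation of the local theory of curves \cite{BP,OP3,MOOP}. We know of no earlier closed formula for general weights and arbitrary $\psi$-classes.

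The differential equation of Part~\ref{partB} is a form of the one just mentioned, and is not new. What is new is its solution in Part~\ref{partC}. The principle of that solution, that integrals of screening currents over suitable cycles are conserved, goes back to Dotsenko and Fateev \cite{DF}. Currents of the kind we use occur in the theory of deformed $W$-algebras and their integrals of motion \cite{FKSW,FJM,KP}. For $a+b=0$ our current is the generating series of the operators $\mathcal E_k$ of \cite{OP1}.

\subsection{Outline of paper}
Section~\ref{intro} states the theorems, and Section~\ref{geom} derives the join-cut equation. Section~\ref{vertex} shows that any linear functional obeying a form of Stokes' theorem produces a solution. Section~\ref{cycles} constructs two such functionals and finds their normalizations, which proves (I). Section~\ref{conseq} gives (II) and other consequences, and Section~\ref{fab} proves (III). The appendix contains checks in low genus.

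\section{Introduction}\label{intro}

\subsection{Geometric background}
The ground field is $\C$. On $\Mb_{g,n}$ we have the cotangent classes $\psi_i$ and the Chern classes $\la_i$ of the Hodge bundle. Recall that $\la_g^2=0$ for $g\ge1$ \cite{Mu}. Define
\[
\bH(x_1,\dots,x_n;a,b,c):=\sum_{g\ge0}(-\tau^2)^g\int_{\Mb_{g,n}}\frac{\La(a)\La(b)\La(c)}{\prod_i(1-x_i\psi_i)},
\]
where the genus $0$ terms for $n=1,2$ are $x_1^{-2}$ and $(x_1+x_2)^{-1}$. Every other term is a polynomial in $x_1,\dots,x_n,a,b,c$. A dimension count gives
\begin{equation}\label{homog}
\bH(x_1/s,\dots,x_n/s;sa,sb,sc)=s^{3-n}\,\bH(x_1,\dots,x_n;a,b,c).
\end{equation}
Thus all triple Hodge integrals are determined by the series $\bH(m_1,\dots,m_n;-\ga,1,c)$ with $m_i,\ga,c$ positive integers.

\subsection{The bracket}
For $m\ge1$ let $\xi=(\xi_1,\dots,\xi_m)$ range over the hyperplane $\sum\xi_l=0$. Put $\xi_{ij}=\xi_i-\xi_j$. The gaps $u_j=\xi_j-\xi_{j+1}$ are coordinates on the hyperplane, and $du=du_1\cdots du_{m-1}$. Let $\cP_m$ be the ring of symmetric polynomial functions on it, and let
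\[
W(\xi):=\prod_{i<j}\bigl(1-\xi_{ij}^{-2}\bigr)^{-\ga}.
\]

\begin{df}\label{bracket}
Let $P\in\cP_m$.

(a) If $\ga$ is a positive integer, put
\[
\langle P\rangle:=\frac1{N_m}\operatorname*{Res}_{u_1=1}\cdots\operatorname*{Res}_{u_{m-1}=1}P\,W\,du,
\qquad N_m:=\frac1m\prod_{j=1}^{m-1}\binom{\ga-1+j/m}{\ga-1}.
\]

(b) If $-1/m<\ga<1$, put
\[
\langle P\rangle:=\frac1{N'_m}\int_{[0,1]^{m-1}}P\,|W|\prod_{j=1}^{m-1}\frac{\sin\pi\ga e_j}{\sin\pi\ga}\,du,
\qquad N'_m:=\frac1m\prod_{j=1}^{m-1}\mathrm B\Bigl(\frac jm+\ga,\,1-\ga\Bigr).
\]
Here $e_j=\#\{i>j:\xi_j-\xi_i<1\}$, $\mathrm B$ is the beta function, and at $\ga=0$ the ratio of sines means $e_j$.
\end{df}

For $m=1$ both brackets are evaluation at $\xi_1=0$. We shall see that $\langle1\rangle=1$, and that (a) and (b) are values of one polynomial in $\ga$ (Proposition~\ref{poly}).

\subsection{The theorems}
Let $S(x)=\sinh(x/2)/(x/2)$. Define elements of $\cP_m[[\tau]]$ by
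\[
\Om:=\prod_{i,j=1}^m\left(\frac{S(\tau\xi_{ij})}{S(\tau\xi_{ij}+\tau)}\right)^{\ga},
\qquad
M_k:=\frac{S(k\tau)}m\sum_{l=1}^me^{k\tau\xi_l}.
\]
Given $m_1,\dots,m_n$, take $n$ independent sets of variables $\xi^{(i)}$, of sizes $m_i$. A superscript $(i)$ refers to the $i$th set, and $\langle\cdot\rangle$ is applied to every set, coefficientwise in $\tau$. For $i<j$ put
\[
U_{ij}:=m_im_j\sum_{k\ge1}k\,M_k^{(i)}M_{-k}^{(j)}\,(z_i/z_j)^k .
\]

\begin{tm}\label{main}
Let $m_1,\dots,m_n$ be positive integers, and let $c>0$ be such that each $\al_i:=cm_i$ is an integer. Suppose that $\ga$ is a positive integer, or that $-1/\max m_i<\ga<1$. Then
\begin{multline}\label{maineq}
c^{n-1}\prod_{i=1}^n\frac{m_i^2\,\al_i^{\al_i}}{\al_i!}\cdot\bH(m_1,\dots,m_n;-\ga,1,c)\\
=[z_1^{\al_1}\cdots z_n^{\al_n}]\left\langle\prod_{i=1}^n\Om^{(i)}e^{\al_iz_iM_1^{(i)}}\cdot
(\ga\tau^2)^{1-n}\sum_G\prod_{\{i<j\}\in G}\bigl(e^{\ga\tau^2U_{ij}}-1\bigr)\right\rangle,
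\end{multline}
where $G$ runs over the connected simple graphs on $\{1,\dots,n\}$ and the last product is over the edges of $G$.
\end{tm}

A connected graph has at least $n-1$ edges, so the right side makes sense at $\ga=0$. The coefficient extraction is a finite sum, as one sees by considering $z_1,z_2,\dots$ in turn. The number of residues or integrations does not depend on the genus. For one point, \eqref{maineq} reads
\begin{equation}\label{onepoint}
m^2\sum_{g\ge0}(-\tau^2)^g\int_{\Mb_{g,1}}\frac{\La(-\ga)\La(1)\La(c)}{1-m\psi_1}=\bigl\langle\Om\,M_1^{cm}\bigr\rangle .
\end{equation}

Our method does not reach four general factors $\La$ on $\Mb_{g,n}$. Against $\la_g\la_{g-1}$, however, any number of factors can be treated. For indeterminates $b_1,\dots,b_r$ define
\[
\Delta(z)=\sum_{j\ge0}\Delta_jz^j:=\exp\sum_{j\ge1}\frac{B_{2j}\,(b_1^{2j-1}+\dots+b_r^{2j-1})}{2j(2j-1)}z^{2j-1},
\qquad
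\phi_d(x):=\sum_{j\ge0}\frac{\Delta_j\,x^j}{(2d+2j-1)!!}.
\]

\begin{tm}\label{symbols}
Let $g\ge2$ and $d_1,\dots,d_n\ge1$, and put $k=g-2+n-\sum d_i$. Then
\[
\int_{\Mb_{g,n}}\la_g\la_{g-1}\prod_{i=1}^n\psi_i^{d_i}\prod_{l=1}^r\Bigl(\sum_j(-b_l)^j\la_j\Bigr)
=C_g\,(2g-3+n)!\;[x^k]\,\frac{\phi_{d_1}(x)\cdots\phi_{d_n}(x)}{\phi_1(x)^{2g-2+n}}.
\]
\end{tm}

For $r=1$ and $b_1=1$ this evaluates the Faber symbol $\langle\tau_{d_1}\cdots\tau_{d_n}\la_k\rangle$ of \cite{GJV}, with the sign $(-1)^k$, against $\la_g\la_{g-1}$. The case $k=0$ is \eqref{faber}. Indices $d_i=0$ are removed by the string equation.

\part{GEOMETRY}\label{partB}

\section{Degeneration and localization}\label{geom}

Fix $a,b\ne0$. On any family of nodal curves, possibly disconnected, put
\[
\Theta:=\Bigl(\sum_i(-1/a)^i\la_i\Bigr)\Bigl(\sum_i(-1/b)^i\la_i\Bigr).
\]
This class is multiplicative under disjoint union and gluing. On connected curves of genus $g\ge1$ it equals $(ab)^{-g}\La(a)\La(b)$. It then has degree at most $2g-1$, and its part of that degree is
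\begin{equation}\label{top}
-(a+b)(ab)^{-g}\la_g\la_{g-1}.
\end{equation}
Branch points are marked by an indeterminate $t$, with $t^2=-ab\,\tau^2$. For a partition $\al$ we write $p_\al=\prod p_{\al_i}$ and $\mathfrak z_\al=|\mathrm{Aut}\,\al|\prod\al_i$.

\subsection{Relative stable maps}
Sources may be disconnected, but no connected component may be contracted. Preimages of relative points are unlabelled. For $r\ge1$ let $\Mb^\sim_r(\al,\be)$ be the space of relative stable maps to a non-rigidified $\proj^1$, with profiles $\al$ over $0$ and $\be$ over $\infty$, and with $r$ further branch points expected. A component of genus $g$ with $l$ points over $\{0,\infty\}$ contributes $2g-2+l$ to $r$. The virtual dimension is $r-1$. Let $\psi_\sim$ be the cotangent class of the target at $0$. Define degree-preserving operators on $\C[p_1,p_2,\dots]$, where $\deg p_k=k$, by
\[
R_{r,k}\,p_\al:=\mathfrak z_\al\sum_\be p_\be\int_{[\Mb_r^\sim(\al,\be)]^{\rm vir}}\psi_\sim^k\,\Theta,
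\qquad
R:=1+\sum_{r\ge1,\;k\ge0}(-1)^{k+1}t^rR_{r,k}.
\]

\subsection{Localization}
Let
\[
Z:=\exp\sum_{n\ge1}\frac1{n!}\sum_{\al_1,\dots,\al_n\ge1}t^{\al_1+\dots+\al_n+n-2}\prod_{i=1}^n\frac{\al_i^{\al_i}p_{\al_i}}{\al_i!}\cdot\bH(\al_1,\dots,\al_n;a,b,1).
\]

\begin{tm}[Localization]\label{loc}
$RZ=e^{p_1}$.
\end{tm}

\begin{proof}
Consider relative stable maps to the rigid target $(\proj^1,\infty)$, with profile $\be$ and $r$ further branch points expected. The virtual dimension is $r$. Integrate $\Theta$ equivariantly, with tangent weight $1$ at $0$, multiply by $t^rp_\be$, and sum.

A component of genus $g$ and degree $d$, with $l$ points over $\infty$, contributes $2g-2+d+l\ge2g$ to $r$. Hence the degree of $\Theta$ is less than $r$ unless every component has genus $0$ and degree $1$. The spaces are proper, so the sum is $e^{p_1}$.

Now apply relative virtual localization \cite[Thm.~3.6 and Sec.~3.7]{GV}. A fixed map consists of trivial covers of degrees $\al_i$, joined over $0$ at nodes or by contracted curves, possibly followed by a point of some $\Mb^\sim_{r'}(\al,\be)$. Each connected piece over the rigid component contributes
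\[
\prod_i\frac{\al_i^{\al_i}}{\al_i!}\int_{\Mb_{g,n}}\frac{\La(1)\,\Theta}{\prod_i(1-\al_i\psi_i)},
\]
with our conventions in the unstable cases, and one divides by automorphisms. Since $t^{2g}\Theta=(-\tau^2)^g\La(a)\La(b)$, these pieces have generating series $Z$. The non-rigid part contributes $\mathfrak z_\al\int\Theta/(-1-\psi_\sim)$. So the sum is also $RZ$.
\end{proof}

\subsection{Degeneration}
Write $\pa_{p_k}=\pa/\pa p_k$, and put
\[
K:=\frac12\sum_{i,j\ge1}\bigl((i+j)p_ip_j\pa_{p_{i+j}}+ij\,p_{i+j}\pa_{p_i}\pa_{p_j}\bigr),
\qquad
\omega_k:=\frac k2\coth\frac{k\tau}2-\frac1\tau\in\Q[[\tau]].
\]

\begin{tm}[Degeneration --- join-cut equation]\label{deg}
\[
t\frac{\pa R}{\pa t}=-\Bigl(tK+(a+b)\,\tau\sum_{k\ge1}\omega_k\,kp_k\pa_{p_k}\Bigr)R .
\]
\end{tm}

\begin{proof}
We use two rules of the rubber calculus \cite[Sec.~1.5]{MP}. By the dilaton equation, adding a marked point with its cotangent class multiplies an integral over $\Mb_r^\sim$ by $r$. On the space with this marked point, $\psi_\sim$ is the class of the locus where the target breaks in two, with $0$ on one side and both $\infty$ and the marked point on the other. Add the point, rewrite one factor $\psi_\sim$, apply the splitting formula, and remove the point again. This gives
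\[
rR_{r,k}=\sum_{s=1}^{r-1}sR_{s,0}R_{r-s,k-1}\qquad(k\ge1).
\]
Hence $t\,\pa R/\pa t=-\bigl(\sum_sst^sR_{s,0}\bigr)R$.

It remains to find $R_{s,0}$. On a component contributing $s'\ge1$ to $s$, the class $\Theta$ has degree at most $s'-1$. The virtual dimension is $s-1$, so all components but one must be trivial covers. The remaining one has either $g=0$ and $l=3$, or $g\ge1$ and $l=2$. The first case gives $R_{1,0}=K$. In the second we use the evaluation
\[
\int\la_g\la_{g-1}=k^{2g}\,\frac{|B_{2g}|}{2g\,(2g)!}
\]
over connected genus $g$ maps with both profiles equal to $(k)$. See \cite[Sec.~6]{BP}; the dependence on $k$ is also \cite[Thm.~3.5]{GJV}, and the constant is that of \cite[Cor.~1]{FP1}. By \eqref{top},
\[
2g\,t^{2g}R_{2g,0}=(a+b)\sum_k\frac{B_{2g}(k\tau)^{2g}}{(2g)!}\,kp_k\pa_{p_k}.
\]
Finally, $\sum_{g\ge1}B_{2g}(k\tau)^{2g}/(2g)!=\tau\omega_k$.
\end{proof}

In degree $1$ we get $Rp_1=S(\tau)^{-a-b}p_1$, and hence the known series (compare \cite{P})
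\begin{equation}\label{degone}
\bH(1;a,b,1)=S(\tau)^{a+b}.
\end{equation}

\part{ALGEBRAIC COMBINATORICS}\label{partC}

The Hodge integrals are now encoded in the derivatives of $R^{-1}e^{p_1}$ at $p=0$. To extract them it is enough to know the conjugates $R\,\pa_{p_k}R^{-1}$, and we shall find these explicitly.

\section{Vertex operators and the join-cut equation}\label{vertex}

\subsection{The equation in operator form}
In this section $\ga\ne0$, $c>0$, and $(a,b)=(-\ga/c,1/c)$, so we may take $t=\sqrt\ga\,\tau/c$. For $k\ge1$ put $J_k=\sqrt\ga\,k\pa_{p_k}$ and $J_{-k}=\sqrt\ga\,p_k$, so that $[J_k,J_{-k}]=\ga k$. Let $J(X)=\sum_{k\ne0}J_ke^{kX}$. Colons denote normal ordering, with derivatives on the right. Define
\[
\cH:=\frac16\CT_Y\no{J(Y)^3}+(1-\ga)\sum_{k\ge1}\omega_kJ_{-k}J_k,
\qquad\delta:=\frac1\ga[\cH,\,\cdot\,],
\]
where $\CT_Y$ is the constant term in $e^Y$. Theorem~\ref{deg} says that $c\,\pa_\tau R=-\ga^{-1}\cH R$. Hence, for a positive integer $\al$, the operator $A_\al:=RJ_\al R^{-1}$ is the unique power series in $\tau$ satisfying
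\begin{equation}\label{heis}
(c\,\pa_\tau+\delta)A_\al=0,\qquad A_\al|_{\tau=0}=J_\al .
\end{equation}

We identify an operator with its \emph{normal form}, a formal sum of monomials in commuting symbols $J_k$. The \emph{weight} of a monomial is the sum of its indices, and every normal form of fixed weight defines an operator. By Wick's theorem $[\cH,F]$ consists of single and double contractions. It follows that $\delta$ preserves weight, and that each coefficient of $\delta F$ is a finite linear combination of coefficients of $F$, with multipliers in $\Q[\ga][[\tau]]$.

\subsection{One vertex operator}
Put $s_k=2\sinh(k\tau/2)/k=\tau S(k\tau)$, and
\[
V(X):=\frac1{\tau S(\tau)^\ga}\no{\exp\sum_{k\ne0}s_kJ_ke^{kX}} .
\]

\begin{lm}\label{key}
$\delta V=-\pa_X\pa_\tau V$.
\end{lm}

\begin{proof}
We compute with normal forms. Put
\[
D=J(X+\tfrac\tau2)-J(X-\tfrac\tau2),\qquad E=\tfrac12\bigl(J(X+\tfrac\tau2)+J(X-\tfrac\tau2)\bigr),\qquad
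\varphi=\frac\ga2\coth\frac\tau2+\frac{1-\ga}\tau .
\]
Then $\pa_XV=DV$ and $\pa_\tau V=(E-\varphi)V$. With $E'=\pa_XE$, we therefore have
\begin{equation}\label{wave}
\pa_X\pa_\tau V=(E'+ED-\varphi D)V.
\end{equation}

Next, $[J_k,V]=2\ga\sinh(k\tau/2)e^{-kX}V$. Let $f_\pm=\sum_{\pm k>0}2\sinh(k\tau/2)e^{k(Y-X)}$. The cubic term of $\cH$ contributes to $\delta V$ the product of $V$ with
\[
\frac1{6\ga}\CT_Y\bigl((J+\ga f_+)^3-(J-\ga f_-)^3\bigr)
=\frac12\CT_Y J^2(f_++f_-)+\frac\ga2\CT_YJ\,(f_+^2-f_-^2),
\]
where $J=J(Y)$. The first term on the right is $-ED$. Summing finite geometric series gives
\[
f_+^2-f_-^2=\sum_{k}\Bigl(2k\cosh\frac{k\tau}2-2\sinh\frac{k\tau}2\coth\frac\tau2\Bigr)e^{k(Y-X)},
\]
so the second term is $-\ga\bigl(E'-\frac12\coth(\tau/2)D\bigr)$. The quadratic term of $\cH$ contributes the product of $V$ with
\[
-(1-\ga)\sum_{k\ne0}2\omega_k\sinh\frac{k\tau}2\,J_ke^{kX}=-(1-\ga)\Bigl(E'-\frac D\tau\Bigr).
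\]
The three contributions add up to the negative of \eqref{wave}.
\end{proof}

If $c$ is an integer, the lemma shows at once that $A_c=[e^{cX}]V$. To reach $A_{cm}$ we use a product of $m$ vertex operators.

\subsection{Products of vertex operators}
Let $\pa_i$ be the derivative along the projection of the $i$th basis vector to the hyperplane $\sum\xi_l=0$. Call $v=(v_1,\dots,v_m)$ \emph{admissible} if it is equivariant under permutations of the $\xi_l$, and each $v_i$ is a sum of terms of the form $Q$ or $Q/(\xi_{ij}^2-1)$ with $Q$ a polynomial. Call a linear functional $L$ on $\cP_m$ \emph{closed} if $L(P)=0$ whenever
\begin{equation}\label{exact}
WP=\sum_i\pa_i(Wv_i)\quad\text{for some admissible }v .
\end{equation}
After division by $W$ this is an identity of rational functions, so the branch of $W$ is immaterial.

\begin{pr}\label{solve}
Suppose that $\al=cm$ is an integer and that $L$ is closed. Then $L(1)A_\al$ has normal form $L(\mathfrak a)$, where
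\[
\mathfrak a:=\frac{\Om}{m\tau}\,[z^\al]\exp\Bigl(m\tau\sum_{k\ne0}M_kJ_kz^k\Bigr).
\]
\end{pr}

\begin{proof}
The product $V(X_1)\cdots V(X_m)$ has normal form $\Psi=w\,\no{V(X_1)\cdots V(X_m)}$, where $w=\prod_{i<j}w_{ij}$ and, with $X_{ij}=X_i-X_j$,
\begin{equation}\label{wij}
w_{ij}=\exp\Bigl(\ga\sum_{k\ge1}ks_k^2e^{kX_{ij}}\Bigr)
=\left(\frac{\sinh^2\frac{X_{ij}}2}{\sinh\frac{X_{ij}+\tau}2\,\sinh\frac{X_{ij}-\tau}2}\right)^{\ga}.
\end{equation}
Differentiating only the $i$th operator with respect to $\tau$ affects one of the two factors $s_k$ in each contraction that involves it. The result is therefore
\[
Y_i=\Bigl(E(X_i)-\varphi+\frac12\sum_{j\ne i}\pa_\tau\log w_{ij}\Bigr)\Psi,\qquad\text{where }w_{ji}=w_{ij}.
\]
Since $\delta$ is a derivation, Lemma~\ref{key} gives
\begin{equation}\label{leib}
\delta\Psi=-\sum_i\pa_{X_i}Y_i,\qquad \pa_\tau\Psi=\sum_iY_i .
\end{equation}
After division by $w$, the coefficient of any monomial in \eqref{leib} is a rational function of the $e^{X_i}$. So \eqref{leib} holds as an identity of functions, for any branch of $w$.

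From now on keep only the monomials of weight $\al$, and substitute $X_l=X+\tau\xi_l$. The dependence on $X$ is then a factor $e^{\al X}$. So $\pa_{X_i}$ becomes $c+\tau^{-1}\pa_i$, and the old $\pa_\tau$ becomes $\pa_\tau-\tau^{-1}\sum\xi_i\pa_i$. Since $\sum_i\pa_i\xi_i=m-1$, equations \eqref{leib} combine to give
\begin{equation}\label{div}
(c\,\pa_\tau+\delta)(\tau^{m-1}\Psi)=\tau^{m-2}\sum_i\pa_i\bigl(c\,\xi_i\Psi-Y_i\bigr).
\end{equation}
Set $X=0$. By \eqref{wij} we have $w=S(\tau)^{\ga m}\,W\Om$, and hence $\tau^{m-1}\Psi=mW\mathfrak a$. The term $\frac12\pa_\tau\log w_{ij}$ in $Y_i$ has become
\[
\frac\ga4\Bigl(\coth\frac{\tau(\xi_{ij}-1)}2-\coth\frac{\tau(\xi_{ij}+1)}2\Bigr),
\]
which is $\ga\tau^{-1}/(\xi_{ij}^2-1)$ plus a power series in $\tau$ with polynomial coefficients. Thus \eqref{div} shows that each coefficient of $(c\,\pa_\tau+\delta)\mathfrak a$ satisfies \eqref{exact}. It follows that $(c\,\pa_\tau+\delta)L(\mathfrak a)=0$. Also $\mathfrak a=J_\al+O(\tau)$, so the uniqueness in \eqref{heis} finishes the proof.
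\end{proof}

\begin{pr}\label{general}
Let $\ga\ne0$, let $m_i,c,\al_i$ be as in Theorem~\ref{main}, and let $L_i$ be a closed functional on $\cP_{m_i}$. Then \eqref{maineq} holds with $L_1\otimes\dots\otimes L_n$ in place of the bracket and with the left side multiplied by $\prod L_i(1)$.
\end{pr}

\begin{proof}
The operator $R$ preserves degree and fixes constants. So Theorem~\ref{loc} gives
\[
J_{\al_1}\cdots J_{\al_n}Z\,\big|_{p=0}=A_{\al_1}\cdots A_{\al_n}e^{p_1}\big|_{p=0}.
\]
Multiply by $\prod L_i(1)$, and put $d=\sum\al_i$. The left side is a sum over set partitions of $\{1,\dots,n\}$ of products over blocks. By \eqref{homog} and $t=\sqrt\ga\,\tau/c$, the one-block term is
\begin{equation}\label{lhs}
t^d\,(\ga c)^{n-1}\tau^{n-2}\prod_i\frac{L_i(1)\,m_i\al_i^{\al_i}}{\al_i!}\cdot\bH(m_1,\dots,m_n;-\ga,1,c).
\end{equation}

On the right use Proposition~\ref{solve}. Normal ordering produces a factor $e^{\ga\tau^2U_{ij}}$ for each $i<j$. Applying a normal form to $e^{p_1}$ and setting $p=0$ replaces $J_1$ by $\sqrt\ga$ and every other $J_k$ by $0$. As $m_i\tau\sqrt\ga=t\al_i$, we obtain
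\[
\frac{t^d}{\tau^n\prod m_i}\,[z_1^{\al_1}\cdots z_n^{\al_n}]\;(L_1\otimes\dots\otimes L_n)\Bigl(\prod_i\Om^{(i)}e^{\al_iz_iM_1^{(i)}}\prod_{i<j}e^{\ga\tau^2U_{ij}}\Bigr).
\]
Expand the last product as a sum over graphs with edge weights $e^{\ga\tau^2U_{ij}}-1$, and group the graphs by their components. This is again a sum over set partitions of products over blocks. By induction on $n$, the connected graphs give \eqref{lhs}, which is the assertion.
\end{proof}

\section{Two closed functionals}\label{cycles}

Let $m\ge2$; for $m=1$ evaluation at $0$ is trivially closed. Proposition~\ref{general} also tells us how to normalize a closed functional $L$. Apply it with $n=1$ and $c=1/m$. By \eqref{homog} and \eqref{degone} we have $m^2\bH(m;-\ga,1,1/m)=S(\tau)^{m(1-\ga)}$, so $L(\Om M_1)=L(1)S(\tau)^{m(1-\ga)}$. Equivalently,
\begin{equation}\label{norm}
L\Bigl(\frac wW\cdot\frac1m\sum_le^{\tau\xi_l}\Bigr)=L(1)\,S(\tau)^{m-1},\qquad \frac wW=S(\tau)^{\ga m}\Om .
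\end{equation}
For both functionals below the two sides are analytic on the whole real $\tau$-axis, and we shall let $\tau\to\infty$. We use the expressions
\begin{equation}\label{expr}
\xi_1=\sum_{j=1}^{m-1}\frac{m-j}m\,u_j,\qquad
w_{ij}=\left(\frac{(1-x)^2}{(1-e^\tau x)(1-e^{-\tau}x)}\right)^{\ga}\quad\text{with }x=e^{-\tau\xi_{ij}} .
\end{equation}

\subsection{The residue}

\begin{lm}\label{res}
Let $\ga$ be a positive integer, and let $L(P)$ be the residue in Definition~\ref{bracket}(a). Then $L$ is closed and $L(1)=N_m$.
\end{lm}

\begin{proof}
Near $u=(1,\dots,1)$, the functions $W$ and $Wv_i$ have poles only on the hyperplanes $u_j=1$. The residue of a partial derivative of a Laurent series is zero, so $L$ is closed.

In \eqref{norm} put $u_j=1+\ep_j/\tau$. This gives
\[
L(1)\,(1-e^{-\tau})^{m-1}=\operatorname*{Res}_{\ep=0}\;w\cdot\frac1m\sum_le^{\tau\xi_l-(m-1)\tau/2}\,d\ep .
\]
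Let $\tau\to\infty$. By \eqref{expr}, uniformly on the torus $|\ep_j|=1$, we have $w_{j,j+1}\to(1-e^{-\ep_j})^{-\ga}$, while the other $w_{ij}$ tend to $1$. Only the summand $l=1$ survives, and it equals $\prod_je^{(m-j)\ep_j/m}$. The substitution $y=e^\ep$ shows that
$\operatorname{Res}_{\ep=0}e^{s\ep}(1-e^{-\ep})^{-\ga}d\ep=\binom{s+\ga-1}{\ga-1}$, and the result follows.
\end{proof}

\subsection{The integral}
We use the standard criterion for a finite arrangement of real affine hyperplanes $H=\{\ell_H=0\}$. The function $\prod|\ell_H|^{a_H}$ is locally integrable if
\begin{equation}\label{crit}
\operatorname{codim}F+\sum_{H\supseteq F}a_H>0
\end{equation}
for every non-empty intersection $F$ of one or more of the hyperplanes. (This follows by taking polar coordinates transverse to $F$, by induction on the codimension.)

\begin{lm}\label{conv}
The integral in Definition~\ref{bracket}(b), with $|W|$ read as $\prod|1-\xi_{ij}^{-2}|^{-\ga}$, converges and is holomorphic in the strip $-1/m<\operatorname{Re}\ga<1$.
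\end{lm}

\begin{proof}
It suffices to prove absolute convergence for real $\ga$. The hyperplanes are $\xi_{ij}=0$, with exponent $2\ga$, and $\xi_{ij}=\pm1$, with exponent $-\ga$. The equations that hold on $F$ divide the indices into connected blocks. A block of size $s\ge2$ occupies consecutive levels a unit apart, with multiplicities $n_1,\dots,n_r\ge1$. Its contribution to \eqref{crit} is $s-1+\ga Q$, where
\[
Q=\sum n_l(n_l-1)-\sum n_ln_{l+1}.
\]
The form $\sum n_l^2-\sum n_ln_{l+1}$ is positive definite, so $1-s\le Q\le s(s-1)$. Hence the contribution is positive.
\end{proof}

The integrand is singular on walls in the interior of the cube, so closedness is not immediate. We shall write the domain as a signed sum of cones that can be pushed off these walls. The signs are those of Dynkin's iterated commutator. Similar products of $q$-integers $[e_j]$ appear for unit interval graphs in \cite{SW}.

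\begin{lm}\label{int}
Let $-m^{-3}<\ga<0$, and let $L(P)$ be the integral in Definition~\ref{bracket}(b). Then $L$ is closed and $L(1)=N'_m$.
\end{lm}

\begin{proof}
Put $h=\binom m2$, so that $4h|\ga|<1$.

\smallskip\noindent\emph{Step 1: cones.}
With principal powers, $W$ is holomorphic where all $\operatorname{Im}u_j>0$. Its boundary value at real $u$ is
\[
W_0=|W|\exp\Bigl(-\pi\ii\ga\sum_{i<j,\ |\xi_{ij}|<1}\operatorname{sgn}\xi_{ij}\Bigr).
\]
For $1\le k\le m$ let $\mathcal C_k$ be the cone $\xi_1>\dots>\xi_k<\dots<\xi_m$, which is an orthant in the coordinates $u$. For a symmetric function $f$ with $f|W|$ integrable, we claim that
\begin{equation}\label{cones}
\sum_k(-1)^{k-1}\int_{\mathcal C_k}fW_0\,du=(2\ii)^{m-1}\int_{[0,1]^{m-1}}f\,|W|\prod_j\sin(\pi\ga e_j)\,du .
\end{equation}
Indeed, fix $\xi_1>\dots>\xi_m$. Its rearrangements that lie in some $\mathcal C_k$ arise by starting from $\xi_m$ and adjoining $\xi_{m-1},\dots,\xi_1$ in turn at the left or right end. Adjoining $\xi_j$ on the left multiplies $(-1)^{k-1}W_0/|W|$ by $-e^{-\pi\ii\ga e_j}$. Adjoining it on the right multiplies this by $e^{\pi\ii\ga e_j}$. The total is $\prod_j2\ii\sin\pi\ga e_j$, which vanishes if some $u_j>1$. This proves \eqref{cones}.

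\smallskip\noindent\emph{Step 2: closedness.}
Suppose that \eqref{exact} holds. In the coordinates $u$ it reads $WP=\sum_j\pa_{u_j}\bigl(W(v_j-v_{j+1})\bigr)$. Choose a smooth symmetric function $\chi$ of compact support that equals $1$ near $[0,1]^{m-1}$. On $\mathcal C_k$ let $\sigma_j=\operatorname{sgn}u_j$, and for $0<\theta<1$ put $\zeta_j=(1+\ii\theta\sigma_j)u_j$. Integration by parts gives
\begin{equation}\label{parts}
\int_{\mathcal C_k}\chi(u)\,(WP)(\zeta)\,du=-\sum_j\frac1{1+\ii\theta\sigma_j}\int_{\mathcal C_k}\frac{\pa\chi}{\pa u_j}\,\bigl(W(v_j-v_{j+1})\bigr)(\zeta)\,du .
\end{equation}
To see that there is no boundary term, first integrate over the region where all $|u_l|\ge\eta$. For $i<j$ we have
\begin{equation}\label{shift}
\xi_{ij}(\zeta)=\xi_{ij}(u)+\ii\theta(|u_i|+\dots+|u_{j-1}|),
\end{equation}
which is never $\pm1$. So $v(\zeta)$ is smooth on the closed cone. Equivariance gives $v_j=v_{j+1}$ where $\zeta_j=0$. On the face $|u_j|=\eta$ we therefore have $v_j-v_{j+1}=O(\eta)$ and $W=O(\eta^{-2h|\ga|})$, and the boundary term tends to $0$ with $\eta$.

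Now let $\theta\to0$. By \eqref{shift}, passing from $u$ to $\zeta$ does not decrease $|\xi_{ij}|$ or $|\xi_{ij}\pm1|$. So the integrands in \eqref{parts} are bounded on the support of $\chi$ by a constant times
\[
\Bigl(1+\sum_{i<j}|\xi_{ij}^2-1|^{|\ga|-1}\Bigr)\prod_{i<j}|\xi_{ij}|^{-2|\ga|}.
\]
Each summand satisfies \eqref{crit}, since $2h|\ga|<1$. By dominated convergence,
\[
\int_{\mathcal C_k}fW_0\,du=0\qquad\text{for }f=\chi P+\sum_iv_i\,\pa_i\chi .
\]
This $f$ is symmetric and equals $P$ on the cube. Thus \eqref{cones} gives $L(P)=0$.

\smallskip\noindent\emph{Step 3: the constant.}
In \eqref{norm} put $u_j=1-\ep_j/\tau$. This gives
\[
L(1)(1-e^{-\tau})^{m-1}=\int_{[0,\tau]^{m-1}}|w|\prod_j\frac{\sin\pi\ga e_j}{\sin\pi\ga}\cdot\frac1m\sum_le^{\tau\xi_l-(m-1)\tau/2}\,d\ep .
\]
For fixed $\ep$ and large $\tau$ every $e_j$ equals $1$. By \eqref{expr} the integrand tends to
\[
\frac1m\prod_je^{-(m-j)\ep_j/m}(e^{\ep_j}-1)^{-\ga},
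\]
whose integral over $\R_{>0}^{m-1}$ is $N'_m$. To justify the limit, note that $|1-e^\tau x|\le e^{\ep_i}$ in \eqref{expr}, because $\xi_{ij}\ge u_i$. Since $m|\ga|\le1/(2m)$, the integrand is at most a constant times
\[
e^{-\sum\ep_j/(2m)}\prod_{i<j}\Bigl(1+\frac1{|(j-i)\tau-\ep_i-\dots-\ep_{j-1}|}\Bigr)^{2|\ga|}.
\]
By H\"older's inequality and $4h|\ga|<1$, the product is bounded in $L^2$ of the finite measure $e^{-\sum\ep_j/(2m)}d\ep$, uniformly in $\tau$. So Vitali's convergence theorem applies.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
For positive integers $\ga$, combine Proposition~\ref{general} with Lemma~\ref{res}. For small negative $\ga$, combine it with Lemma~\ref{int}. In the strip $-1/\max m_i<\operatorname{Re}\ga<1$ the constants $N'_{m_i}$ are holomorphic and non-zero. By Lemma~\ref{conv}, each coefficient of $\tau$ on the right of \eqref{maineq} is holomorphic there. The corresponding coefficient on the left is a polynomial in $\ga$. Hence \eqref{maineq} holds on the whole strip. \qed

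\subsection{Arbitrary $\ga$}

\begin{pr}\label{poly}
For each $P\in\cP_m$ there is a polynomial in $\ga$ that agrees with $\langle P\rangle$ in both cases of Definition~\ref{bracket}. If the bracket is defined by this polynomial, then \eqref{maineq} holds for all $\ga\in\C$.
\end{pr}

\begin{proof}
Let $\ga$ be a positive integer or small and negative. Take $k_1,\dots,k_r\ge1$, and put $\al=\sum k_j$ and $c=\al/m$. Solving \eqref{heis} order by order shows that $A_\al$ has coefficients in $\Q[\ga][[\tau]]$. By Proposition~\ref{solve}, its coefficient of $J_{k_1}\cdots J_{k_r}$ is a non-zero rational multiple of $\tau^{r-1}\langle\Om M_{k_1}\cdots M_{k_r}\rangle$. Now
\[
[\tau^d]\,\Om M_{k_1}\cdots M_{k_r}=m^{-r}[\tau^d]\prod_j\sum_le^{k_j\tau\xi_l}+(\text{terms of degree less than $d$ in }\xi),
\]
where the lower terms have coefficients in $\Q[\ga]$. As $r$ and the $k_j$ vary, the leading terms span all products of power sums of total degree $d$. Induction on $d$ gives the polynomial, and Lemma~\ref{conv} extends the agreement to $-1/m<\ga<1$. Each coefficient of \eqref{maineq} is then a polynomial identity in $\ga$.
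\end{proof}

\section{Some geometric consequences}\label{conseq}

\begin{co}\label{rational}
In Theorem~\ref{main}, let $\ga$ be a positive integer. Then
\[
\tau^{(1+c-\ga)(m_1+\dots+m_n)+n-2}\;\bH(m_1,\dots,m_n;-\ga,1,c)\in\Q(e^{\tau/2}).
\]
\end{co}

\begin{proof}
Put $u_j=1+\ep_j/\tau$ in each residue. Then $\tau M_k$, the coefficients of $\tau^2U_{ij}$, and $\tau^{-\ga m}W\Om$ are Laurent series in the $\ep_j$ over $\Q(e^{\tau/2})$, while $du=\tau^{1-m}d\ep$. Each term of \eqref{maineq} takes exactly $\sum\al_i$ factors $M_1$ from the exponentials $e^{\al_iz_iM_1^{(i)}}$. Collecting the powers of $\tau$ gives the result.
\end{proof}

In the Calabi--Yau case $\ga=1+c$ the exponent is $n-2$, as in the Mari\~no--Vafa formula.

Next let $\ga=0$. Then $\La(0)=(-1)^g\la_g$ and $\Om=1$, only trees survive in \eqref{maineq}, and the bracket is an integral of a polynomial over rational polytopes:
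\[
\langle P\rangle_0=\frac{(m-1)!}{m^{m-2}}\int_{[0,1]^{m-1}}P\;e_1\cdots e_{m-1}\,du .
\]

\begin{co}\label{trees}
With $m_i,c,\al_i$ as in Theorem~\ref{main},
\begin{multline*}
\sum_{g\ge0}\tau^{2g}\sum_{k=0}^g(-1)^{g-k}c^k\int_{\Mb_{g,n}}\frac{\la_g\la_{g-k}\,\La(1)}{\prod_i(1-m_i\psi_i)}\\
=c^{1-n}\prod_i\frac{\al_i!}{m_i^2\al_i^{\al_i}}\;[z_1^{\al_1}\cdots z_n^{\al_n}]\sum_T\Bigl\langle\prod_ie^{\al_iz_iM_1^{(i)}}\prod_{\{i<j\}\in T}U_{ij}\Bigr\rangle_0,
\end{multline*}
where $T$ runs over the trees on $\{1,\dots,n\}$. In particular, for $g\ge1$ and $0\le k\le g$,
\[
\int_{\Mb_{g,1}}\frac{\la_g\la_{g-k}\,\La(1)}{1-m\psi_1}=(-1)^{g-k}\,\frac{m^{k-2}}{k!}\,[\tau^{2g}]\,\bigl\langle(\log M_1)^k\bigr\rangle_0 .
\]
\end{co}

\begin{proof}
The first formula is \eqref{maineq} at $\ga=0$. For the second, each coefficient of $\tau$ in \eqref{onepoint} is a polynomial in $c$ on both sides, so we may extract the coefficient of $c^k$.
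\end{proof}

The integral with $k=1$ is the Faber polynomial of \cite{GJV}, evaluated against $\la_g\la_{g-1}$. Its terms of top degree are the numbers \eqref{faber}.

\section{Faber symbols with any number of parts}\label{fab}

\begin{proof}[Proof of Theorem~\ref{symbols}]
We use three facts, for which see \cite{F1,Mu}. The class $\la_g\la_{g-1}$ vanishes on the boundary of $\Mb_g$. On $\cm_g$ we have
\[
\sum_j(-b)^j\la_j=\exp\Bigl(-\sum_{j\ge1}\frac{B_{2j}\,b^{2j-1}}{2j(2j-1)}\kappa_{2j-1}\Bigr).
\]
Finally, for $\pi:\Mb_{g,s}\to\Mb_g$, the class $\pi_*\prod\psi_i^{a_i+1}$ is the sum over permutations of $\{1,\dots,s\}$ of the product over cycles $C$ of $\kappa_{\sum_{i\in C}a_i}$. Here $\kappa_0=2g-2$. By the exponential formula, the last fact says that if $\log f(z)=\sum_{j\ge0}f_jz^j$, then
\[
\mathcal K(f):=\sum_{s\ge0}\frac1{s!}\,\pi_*\prod_{i=1}^s\psi_i\bigl(1-f(\psi_i)\bigr)=\exp\Bigl(-\sum_jf_j\kappa_j\Bigr).
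\]
In particular, $\mathcal K$ is multiplicative.

Take $f=\Delta(z)\bigl(1-\sum_iy_iz^{d_i-1}\bigr)$, with indeterminates $y_i$ satisfying $y_i^2=0$. On $\cm_g$, the class $\mathcal K(\Delta)$ is the product of $\la$-classes in the theorem. So the required integral is $[y_1\cdots y_n]\int_{\Mb_g}\la_g\la_{g-1}\mathcal K(f)$.

Let $\hat f(x)$ be the image of $f$ under the linear map $z^j\mapsto x^j/(2j+1)!!$, so that $\hat f=\phi_1-\sum_iy_ix^{d_i-1}\phi_{d_i}$. Formula \eqref{faber} holds for any number of points \cite{LX,BS}, including none, by the dilaton equation. It gives
\[
\int_{\Mb_g}\la_g\la_{g-1}\mathcal K(f)=C_g\,[x^{g-2}]\sum_{s\ge0}\frac{(2g-3+s)!}{s!}(1-\hat f)^s=C_g\,(2g-3)!\,[x^{g-2}]\,\hat f^{\,2-2g}.
\]
Taking the coefficient of $y_1\cdots y_n$ proves the theorem.
\end{proof}

\appendix
\section{Checks in low genus}

Let $n=1$ and $m=2$, and write $a=-\ga$ and $u=u_1$. Then $M_1=S(\tau)\cosh(\tau u/2)$, and
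\[
\langle u^2\rangle=\frac{2\ga+1}3,\qquad\langle u^4\rangle=\frac{(2\ga+1)(2\ga+3)}{15}.
\]
The coefficients of $\tau^2$ and of $c^2\tau^4$ in \eqref{onepoint} give
\[
\int_{\Mb_{1,1}}\frac{\La(a)\La(1)\La(c)}{1-2\psi}=\frac{ac-a-c}{24},
\qquad
\int_{\Mb_{2,1}}\frac{\La(a)\La(1)}{1-2\psi}=\frac{3a^2-11a+6}{1440}.
\]
The first agrees with $\int\psi=\int\la_1=\frac1{24}$. The second agrees with $\la_1^2=2\la_2$ and the known values $\frac1{1152},\frac1{480},\frac7{5760},\frac1{2880}$ of $\psi^4$, $\psi^3\la_1$, $\psi^2\la_2$, $\psi\la_1\la_2$.

For $n=2$ and $m_1=m_2=c=1$, Theorem~\ref{main} gives $\bH(1,1;a,1,1)=\frac12S(\tau)^{2a+4}$. The genus $1$ integral is then $-(a+2)/24$, as direct calculation confirms.

For $g=3$ and $n=d_1=r=1$, Theorem~\ref{symbols} gives $\int_{\Mb_{3,1}}\la_3\la_2\la_1\psi_1=\frac1{362880}$. This is $4$ times the known value $\int_{\Mb_3}\la_1\la_2\la_3=\frac1{1451520}$, as the dilaton equation requires.

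\begin{thebibliography}{MOOP}

\bibitem[BSS]{BSS} X. Blot, S. Shadrin and I. J. Singh, \emph{Faber's socle intersection numbers via Gromov--Witten theory of elliptic curve}, arXiv:2502.02297.

\bibitem[BP]{BP} J. Bryan and R. Pandharipande, \emph{The local Gromov--Witten theory of curves}, J. Amer. Math. Soc. 21 (2008).

\bibitem[BS]{BS} A. Buryak and S. Shadrin, \emph{A new proof of Faber's intersection number conjecture}, Adv. Math. 228 (2011).

\bibitem[DF]{DF} V. Dotsenko and V. Fateev, \emph{Conformal algebra and multipoint correlation functions in 2D statistical models}, Nuclear Phys. B 240 (1984).

\bibitem[ELSV]{ELSV} T. Ekedahl, S. Lando, M. Shapiro and A. Vainshtein, \emph{Hurwitz numbers and intersections on moduli spaces of curves}, Invent. Math. 146 (2001).

\bibitem[F1]{F1} C. Faber, \emph{A conjectural description of the tautological ring of the moduli space of curves}, in Moduli of Curves and Abelian Varieties, Vieweg, 1999.

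\bibitem[F2]{F2} C. Faber, \emph{Algorithms for computing intersection numbers on moduli spaces of curves, with an application to the class of the locus of Jacobians}, in New Trends in Algebraic Geometry, Cambridge Univ. Press, 1999.

\bibitem[FP1]{FP1} C. Faber and R. Pandharipande, \emph{Logarithmic series and Hodge integrals in the tautological ring}, with an appendix by D. Zagier, Michigan Math. J. 48 (2000).

\bibitem[FP2]{FP2} C. Faber and R. Pandharipande, \emph{Hodge integrals, partition matrices, and the $\la_g$ conjecture}, Ann. of Math. 157 (2003).

\bibitem[FJM]{FJM} B. Feigin, M. Jimbo and E. Mukhin, \emph{Integrals of motion from quantum toroidal algebras}, arXiv:1705.07984.

\bibitem[FKSW]{FKSW} B. Feigin, T. Kojima, J. Shiraishi and H. Watanabe, \emph{The integrals of motion for the deformed Virasoro algebra}, arXiv:0705.0427.

\bibitem[GP]{GP} E. Getzler and R. Pandharipande, \emph{Virasoro constraints and the Chern classes of the Hodge bundle}, Nuclear Phys. B 530 (1998).

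\bibitem[Gi]{Gi} A. Givental, \emph{Gromov--Witten invariants and quantization of quadratic Hamiltonians}, Mosc. Math. J. 1 (2001).

\bibitem[GJV]{GJV} I. P. Goulden, D. M. Jackson and R. Vakil, \emph{The moduli space of curves, double Hurwitz numbers, and Faber's intersection number conjecture}, arXiv:math/0611659.

\bibitem[GV]{GV} T. Graber and R. Vakil, \emph{Relative virtual localization and vanishing of tautological classes on moduli spaces of curves}, Duke Math. J. 130 (2005).

\bibitem[KP]{KP} T. Kimura and V. Pestun, \emph{Quiver W-algebras}, Lett. Math. Phys. 108 (2018).

\bibitem[LLZ]{LLZ} C.-C. M. Liu, K. Liu and J. Zhou, \emph{A proof of a conjecture of Mari\~no--Vafa on Hodge integrals}, J. Differential Geom. 65 (2003).

\bibitem[LX]{LX} K. Liu and H. Xu, \emph{A proof of the Faber intersection number conjecture}, J. Differential Geom. 83 (2009).

\bibitem[MOOP]{MOOP} D. Maulik, A. Oblomkov, A. Okounkov and R. Pandharipande, \emph{Gromov--Witten/Donaldson--Thomas correspondence for toric 3-folds}, Invent. Math. 186 (2011).

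\bibitem[MP]{MP} D. Maulik and R. Pandharipande, \emph{A topological view of Gromov--Witten theory}, Topology 45 (2006); section numbers as in arXiv:math/0412503.

\bibitem[Mu]{Mu} D. Mumford, \emph{Towards an enumerative geometry of the moduli space of curves}, in Arithmetic and Geometry II, Birkh\"auser, 1983.

\bibitem[OP1]{OP1} A. Okounkov and R. Pandharipande, \emph{The equivariant Gromov--Witten theory of $\proj^1$}, Ann. of Math. 163 (2006).

\bibitem[OP2]{OP2} A. Okounkov and R. Pandharipande, \emph{Hodge integrals and invariants of the unknot}, Geom. Topol. 8 (2004).

\bibitem[OP3]{OP3} A. Okounkov and R. Pandharipande, \emph{Quantum cohomology of the Hilbert scheme of points in the plane}, Invent. Math. 179 (2010).

\bibitem[P]{P} R. Pandharipande, \emph{Hodge integrals and degenerate contributions}, Comm. Math. Phys. 208 (1999).

\bibitem[SW]{SW} J. Shareshian and M. Wachs, \emph{Chromatic quasisymmetric functions}, Adv. Math. 295 (2016).

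\end{thebibliography}
\end{document}
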